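# Second harmonic generation in SiC polytypes of arbitrary stacking

Claude

*Autonomous unpublished manuscript*

## Abstract

The second harmonic generation (SHG) tensor of a SiC polytype with arbitrary stacking is expressed as an exact series over clusters of twin planes. For independent electrons with a short-ranged, gapped Hamiltonian, the terms are shown to decay exponentially with the width of the cluster, uniformly in the stacking. This holds below the two-photon threshold, and at all frequencies for broadened spectra. Extensions to local fields and to the pyroelectric field are given. The tensors of 4H, 6H and 15R are found to fix those of all polytypes with Zhdanov numbers 2 and 3, with an error bound independent of the period. Isolated twin planes cancel from $\chi^{(2)}_{222}$, which to leading order is the cubic value times the net orientation of the layers. The resulting factor 1/5 accounts for the small value reported for 15R. The stacking dependence is solved exactly for the Weaire–Thorpe model, in which $\chi^{(2)}_{333}$ is the same for all polytypes at all frequencies. In a related model, Fourier harmonics of the stacking produce separate two-photon edges, which shows that the restriction on the frequency cannot be removed.

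## I. Introduction

The dependence of SHG on crystal structure has been studied particularly closely in SiC, whose roughly two hundred polytypes share the same tetrahedral bonding. A sum of identical bond contributions [1] gives $\chi^{(2)}_{333}/\chi^{(2)}_{311}=-2$ for all of them. Chen, Levine and Wilkins [2] found large departures from this value. Rashkeev, Lambrecht and Segall [3] then calculated the full spectra of 2H, 4H, 15R, 6H and 3C. They observed that the spectra approach that of 3C as the hexagonality $H$ decreases, without being mixtures of the 2H and 3C spectra. They also found the rhombohedral component $\chi^{(2)}_{222}$ of 15R to be about six times smaller than the others.

Later work has improved the treatment of individual polytypes. Adolph and Bechstedt [4] went beyond the scissors correction, Wu and Guo [5] used a full-potential method, and Hübener, Luppi and Véniard [6] included local fields and excitons. The coefficients of 4H and 6H have been measured accurately [7], and the anisotropy of SHG has been used to identify polytypes [8]. To our knowledge, the calculations remain confined to the five structures of Ref. 3, and no controlled relation connects them with other stackings.

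Here we derive such a relation, Eqs. (10) and (11). It covers every stacking and every tensor component. It gives the rate of approach to 3C, the origin of the small rhombohedral component, and formulas for infinite families of long-period polytypes. The work is analytical, and all material data are taken from Ref. 3.

Several earlier ideas are used. Interlayer expansions are familiar for the total energy of SiC [9], and expansions in domain wall interactions were developed by Fisher and Szpilka [10]. The closest work on response functions is the fitted cluster expansion of Wu *et al.* [11] for the static polarization of perovskite superlattices at fixed displacement field. Our estimates rest on the method of Combes and Thomas [12], which also underlies locality results for ground-state properties [13]. What is added here is a convergence proof for the frequency dependent SHG tensor, its consequences for the polytypes, and the limit of its validity.

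Section II contains the assumptions and the derivation of the series. Section III applies it to static coefficients and spectra, and treats the solvable models. Section IV summarizes the findings.

## II. Method

We number the bilayers by $n$. Each consists of a Si plane and a C plane joined by the three oblique bonds, and is attached to its neighbors by axial bonds along $z$. It has two possible orientations $\sigma_n=\pm1$, related by a 180° rotation about $z$. A twin plane lies between $n$ and $n+1$ when $\sigma_n\ne\sigma_{n+1}$.

The twin planes divide a period of $N$ bilayers into an even number of cubic bands, with widths $L_j$ and alternating orientations $s_j$. In the Zhdanov notation $\langle L_1L_2\ldots\rangle$, the polytypes 2H, 4H, 6H and 15R are $\langle11\rangle$, $\langle22\rangle$, $\langle33\rangle$ and $\langle32\rangle$. The hexagonality is the number of twin planes per bilayer. We also need the net orientation

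$$m=\frac1N\sum_n\sigma_n=\frac1N\sum_j s_jL_j . \tag{1}$$

We write $\chi$ for $\chi^{(2)}(-2\omega,\omega,\omega)$. Every stacking has at least the symmetry $3m$, with independent components 333, 311, 131 and 222. Reversing all $\sigma_n$ multiplies a component by $(-1)^\nu$. Here $\nu=0$ for the first three, which we call even, and $\nu=1$ for 222.

We use an orthonormal basis in which the position $\mathbf r$ is diagonal, such as a tight-binding basis or a real-space grid. The number of basis functions per bilayer cell is finite but arbitrary. The in-plane wave vector $\mathbf k$ is conserved, so operators are matrices of blocks $X_{nn'}(\mathbf k)$. With $\hbar=e=1$, a uniform vector potential enters through $\mathcal H(\mathbf A)=e^{-i\mathbf A\cdot\mathbf r}\mathcal He^{i\mathbf A\cdot\mathbf r}$. Its derivatives at $\mathbf A=0$ are the vertices $V_a$, $V_{ab}$ and $V_{abc}$.

The Hamiltonian transforms with the structure under translations, rotations and reflections. We make two further assumptions.

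(A) The blocks of $\mathcal H$ and of the vertices are bounded by $Ce^{-\mu|n-n'|}$. They change by at most $Ce^{-\mu r}$ when the stacking is altered only at distances $\ge r$ from $n$.

(B) At each $\mathbf k$, the occupied and empty states are separated by an energy interval common to all stackings, of width at least $E_g>0$.

Throughout, $C$ denotes constants independent of $\mathbf k$ and of the stacking. Assumption (A) allows relaxations and potential changes near twin planes. Neither these changes nor the interlayer couplings need be weak.

We first write the response in terms of the resolvents $G_j=(\zeta+j\omega-\mathcal H)^{-1}$, $j=0,1,2$. Define

$$\delta(\omega)=\tfrac12\min_{j=0,\pm1,\pm2}\operatorname{dist}\big(j\omega,[E_g,\infty)\big). \tag{2}$$

For real $|\omega|<E_g/2$ this equals $E_g/2-|\omega|$. With a broadening $\operatorname{Im}\omega=\eta\le E_g$ it is at least $\eta/2$.

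The occupied spectrum makes the three $G_j$ singular on three shifted copies of the valence interval. Let $\Gamma$ be the boundary of the $\delta$-neighborhood of these copies. By Eq. (2), it encloses no conduction singularity, and $\|G_j\|\le1/\delta$ on it. The susceptibility is the average over $n$ of the bilayer contributions

$$c_n=\frac{i}{2\epsilon_0\Omega\,\omega^3}\left\langle\oint_\Gamma\frac{d\zeta}{2\pi i}\operatorname{tr}T_{nn}\right\rangle_{\mathbf k}, \tag{3}$$

$$T=V_aG_2V_bG_1V_cG_0+\tfrac12V_aG_2V_{bc}G_0+V_{ab}G_1V_cG_0+\tfrac12V_{abc}G_0 . \tag{4}$$

Here $\Omega$ is the volume per Si–C pair, and symmetrization in $b,c$ is understood. If $\Omega$ varies between polytypes, our relations apply to $\Omega\chi$.

This is the usual independent particle response in the velocity gauge, which is equivalent to the length gauge [14]. To check it, note that $j\omega\,G_jXG_0-[\mathcal H,G_jXG_0]=XG_0-G_jX$. The contour integrals of $G_1V_cG_0$ and of $G_2(V_bG_1V_c+\frac12V_{bc})G_0$ therefore solve the first and second order equations for the density matrix. Equation (3) follows from the current $-\partial\mathcal H/\partial A_a$ and $\mathbf A=\mathbf E/i\omega$.

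The average of $c_n$ is regular at $\omega=0$, as is known from the length gauge [15]. Indeed, for three general frequencies summing to zero, the trace per cell is analytic near the origin and symmetric in the three waves. It vanishes when any one frequency vanishes, since a constant $\mathbf A$ is a unitary transformation. It is thus divisible by the product of the frequencies. We may therefore define $c_n(0)$ as the mean of $c_n(\omega)$ over a small circle about zero, and all bounds below include the static limit.

Next we estimate how $c_n$ depends on the stacking. Take two disjoint sets of bilayers, $S_1$ and $S_2$, and two alternative stackings on each. Let $\nabla_i$ be the difference between the alternatives on $S_i$, and let $\nabla_J=\prod_{i\in J}\nabla_i$ for $J\subseteq\{1,2\}$. Let $\ell_J(n,n')$ be the length of the shortest walk along the stack from $n$ to $n'$ that visits each $S_i$ with $i\in J$. We call $X$ local with rate $\kappa$ if, for all these choices,

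$$\|\nabla_JX_{nn'}\|\le Ce^{-\kappa\ell_J(n,n')}. \tag{5}$$

The Hamiltonian and the vertices are local with rate $\mu/5$. To see this, let $x$ be the largest of $|n-n'|$ and the distances from $n$ to the sets in $J$. Assumption (A) bounds the left side by $4Ce^{-\mu x}$, while $\ell_J\le5x$. If the couplings and their stacking dependence have finite range, any rate is allowed.

Products of local operators are local with any smaller rate. The product rule for differences gives $\nabla_J(XY)=\sum_{J'\subseteq J}\nabla_{J'}X\,\nabla_{J\setminus J'}Y$, with each factor evaluated at suitable alternatives. Two walks joined at an intermediate bilayer $n''$ have total length at least $\ell_J(n,n')$, and also at least $|n-n''|$. An arbitrarily small part of the exponent therefore suffices to perform the sum over $n''$.

The inverse of a local operator is also local if $\|X^{-1}\|\le1/\delta$ for all stackings. Following Ref. 12, conjugate $X$ by $e^{\pm\kappa\hat n}$, where $\hat n$ is the bilayer index. This changes $X$ by an operator of norm at most

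$$w(\kappa)=\max_\pm\sum_r|e^{\pm\kappa r}-1|\,\sup\|X_{n,n+r}\| ,$$

which tends to zero with $\kappa$. When $w(\kappa)<\delta$, the Neumann series gives

$$\|(X^{-1})_{nn'}\|\le\frac{e^{-\kappa|n-n'|}}{\delta-w(\kappa)} . \tag{6}$$

The bounds on differences follow from $\nabla_1X^{-1}=-X^{-1}(\nabla_1X)X^{-1}$, with the two inverses taken at the two alternatives, and from the product rule for $\nabla_2$.

Hence the $G_j$ are local. So are the band projectors and their derivatives with respect to $\mathbf A$, which means that a scissors correction preserves (A). Applying the product rule to Eq. (4), we obtain

$$|\nabla_Jc_n|\le Ce^{-\kappa\ell_J(n,n)} \tag{7}$$

for some $\kappa>0$ whenever $\delta(\omega)>0$. For a finite-range model that couples only adjacent bilayers, by blocks of norm at most $t$, any $\kappa$ with $2t\sinh\kappa<\delta$ will do.

We can now construct the series. Let $\sigma^{[i,k]}$ be the sequence that equals $\sigma$ on bilayers $i,\ldots,k$, and continues with the constant value $\sigma_i$ below and $\sigma_k$ above. Let $U_n(i,k)$ be $c_n(\sigma^{[i,k]})$ minus the value for a cubic crystal of orientation $\sigma^{[i,k]}_n$. Then $U_n(i,i)=0$, and we also set $U_n(i+1,i)=0$. For $i<k$ define

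$$D_n(i,k)=U_n(i,k)-U_n(i+1,k)-U_n(i,k-1)+U_n(i+1,k-1). \tag{8}$$

The sum of $D_n(i,k)$ over $I\le i<k\le K$ telescopes to $U_n(I,K)$. By Eq. (7), we may let $I\to-\infty$ and $K\to\infty$, which gives

$$c_n(\sigma)=\sigma_n^\nu\chi^{3C}+\sum_{i<k}D_n(i,k). \tag{9}$$

Here $\chi^{3C}$ is the tensor of the crystal with all $\sigma_n=+1$, in hexagonal axes.

If $\sigma_i=\sigma_{i+1}$, or if $\sigma_{k-1}=\sigma_k$, the terms in Eq. (8) cancel. Only intervals that begin and end with a twin plane contribute. The case $k=i+1$ is a single twin plane, and Eq. (7) makes $D_n$ decay exponentially with the distance from it.

For $k\ge i+2$, choose $S_1=(-\infty,i]$ and $S_2=[k,\infty)$. Then $D_n(i,k)=\nabla_1\nabla_2c_n$, because the subtracted cubic value depends on at most one of the two choices. A closed walk from $n$ that visits both sets has length at least $2(k-i)+2\operatorname{dist}(n,[i,k])$. Consequently $\sum_n|D_n(i,k)|\le Ce^{-2\kappa(k-i)}$.

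The sum $\sum_nD_n(i,k)$ depends only on the widths of the $l\ge0$ complete bands between the two outer twin planes, and on the orientation $s_j=\sigma_{i+1}$. The 180° rotation shows that it has the form $s_j^\nu W_l(L_j,\ldots,L_{j+l-1})$. We now sum Eq. (9) over one period of $n$. By periodicity and absolute convergence, we may instead sum over all $n$ and one period of $i$. The result is

$$\boxed{\;\chi=\frac1N\sum_j s_j^\nu\Big[L_j\chi^{3C}+W_0+\sum_{l\ge1}W_l(L_j,\ldots,L_{j+l-1})\Big]\;} \tag{10}$$

with

$$|W_l(L_1,\ldots,L_l)|\le C\lambda^{L_1+\cdots+L_l},\qquad\lambda=e^{-2\kappa}<1 . \tag{11}$$

The $W_l$ depend on the component and the frequency, but are the same for all polytypes. For each $j$ there is at most one term of any given total width. Discarding terms of total width at least $L$ therefore causes an error of at most

$$CH\lambda^{L}/(1-\lambda), \tag{12}$$

however long the period.

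We end this section with two extensions. The first concerns local fields. Let finitely many induced fields per bilayer couple to the electrons through vertices confined near that bilayer. Let their amplitudes satisfy $y=\mathcal Kx$, where $x$ denotes the induced changes of the conjugate observables and the kernel $\mathcal K$ obeys (A). At each order,

$$y=(1-\mathcal K\Pi)^{-1}\mathcal Kx_0 .$$

The bare linear response $\Pi$ and the source $x_0$ are traces of the type (3), with $x_0$ built from the applied field and the lower order induced fields. Suppose that $\omega\ne0$ and that $1-\mathcal K\Pi$ has a uniformly bounded inverse at $\omega$ and $2\omega$, which excludes undamped collective modes. The rules for products and inverses then show that $y$ depends exponentially weakly on distant stacking. The induced fields are thus additional local vertices, and Eqs. (10) and (11) follow with a possibly smaller $\kappa$.

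For the Coulomb interaction, the kernel is short-ranged along $z$ when the prescribed fields are $E_1$, $E_2$ and $D_3$ [11,16]. Its laterally varying parts decay exponentially, and its planar average is the contact relation $\epsilon_0E_3(z)=D_3-P_3(z)$. The series then applies to $\chi_{abc}$ divided by one factor $\epsilon_{33}$, at the appropriate frequency, for each index equal to 3.

The second extension concerns the pyroelectric field. The dipoles of the twin planes produce a sawtooth potential [17], which violates (A). We represent it by an on-site term with

$$\Phi_{n+1}-\Phi_n=u(h_n-F).$$

Here $h_n$ is 1 at a twin plane and 0 elsewhere, and $F=H$ makes the mean field vanish. Suppose that $\max\Phi-\min\Phi\le\delta/2$ in the crystal considered, and let $R$ be the integer part of $\delta/2|u|$.

In $c_n$ we may replace $\Phi$ by $\Phi-\Phi_n$, which only shifts $\zeta$. We then set this potential to zero at distances greater than $R$ from $n$. The truncated potential is at most $\delta/2$ in magnitude for every sequence and every $0\le F\le1$, so Eq. (6) applies with $\delta/2$. By the resolvent identity, the truncation changes $c_n$ by $O(\lambda^R)$.

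The truncated potential at $n'$ depends only on the stacking between $n$ and $n'$, which any walk through both already traverses. Equation (7) therefore survives. Thus Eq. (10) holds up to $O(\lambda^R)$, with $\chi^{3C}$ and the $W_l$ evaluated at $F=H$. Each derivative with respect to $F$ inserts a factor $u(n-n')$ and costs one power of $u$.

Except where stated, Sec. III refers to Hamiltonians obeying (A) and (B), without these two extensions.

## III. Results

### A. Static limit

Suppose first that all bands have width at least $L$. Keeping only $W_0$ in Eq. (10) gives

$$\chi=\chi^{3C}+HW_0+O(H\lambda^L)\qquad(333,\ 311,\ 131), \tag{13}$$

$$\chi_{222}=m\,\chi^{3C}_{222}+O(H\lambda^L). \tag{14}$$

Since $\chi_{333}+2\chi_{311}$ vanishes in 3C, Eq. (13) identifies the leading departure from the ratio $-2$ as a property of a single twin plane. In Eq. (14), the single twin term cancels because $\sum_js_j=0$. Bond additivity would also give the factor $m$. The cancellation shows why this prediction of the bond model survives at the order at which the ratio $-2$ already fails.

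Rotating the cubic tensor gives $|\chi^{3C}_{222}|=|\chi^{3C}_{333}|/\sqrt2$. For 15R, $m=1/5$, so to leading order

$$|\chi^{15R}_{222}|\simeq|\chi^{3C}_{333}|/(5\sqrt2). \tag{15}$$

With the local density approximation (LDA) values of Ref. 3, this is 2.9 pm/V. It is smaller than $\chi^{15R}_{333}$ by a factor 5.7 and than $|\chi^{15R}_{311}|$ by a factor 3.3. A suppression of this size was seen in the spectra of Ref. 3. No static 222 value was tabulated there, so the comparison is only approximate.

Most known long-period SiC polytypes contain narrow bands, for which the single twin approximation is inadequate. In Ref. 3, for example, $(\chi_{333}-\chi^{3C}_{333})/H$ is $-7.2$, $-11.4$ and $-16.6$ pm/V for 6H, 4H and 2H. We can do considerably better for the large family in which all widths are 2 or 3.

First retain $l\le1$, so that the discarded terms have width at least 4. The bracket in Eq. (10) is then a function of $L_j$ alone. On the two values 2 and 3 it can be written as $\alpha+\beta L_j$. An even component therefore equals $\alpha H+\beta$, and the odd component equals $\beta m$. Fixing the constants from 4H, 6H and 15R gives

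$$\chi=(6H-2)\chi^{4H}+(3-6H)\chi^{6H}+O(\lambda^4)\qquad(\nu=0), \tag{16}$$

$$\chi_{222}=5m\,\chi^{15R}_{222}+O(\lambda^4). \tag{17}$$

The errors are uniform over the family because $1/3\le H\le1/2$ and $|m|\le1/5$.

Next retain $l\le2$, so that the discarded terms have width at least 6. Let $n_{LL'}$ count the places in a period where a band of width $L$ is followed by one of width $L'$. Periodicity gives $n_{23}=n_{32}$. For an even component, $N\chi$ is then linear in $n_{22}$, $n_{33}$ and $n_{23}$. The polytypes 4H, 6H and 15R each isolate one of the three coefficients, and hence

$$\chi=\frac{2n_{22}\chi^{4H}+3n_{33}\chi^{6H}+5n_{23}\chi^{15R}}{2n_{22}+3n_{33}+5n_{23}}+O(\lambda^6). \tag{18}$$

Equations (17) and (18) give the whole tensor for every member of the family from three crystals that have already been calculated.

Equation (16) can be compared with existing data, since it requires $\chi^{15R}\simeq\frac25\chi^{4H}+\frac35\chi^{6H}$. Table I shows agreement to 0.12 pm/V or better for all four values of Ref. 3, which is close to their rounding precision. Interpolation between 3C and 2H is in error by up to 2.8 pm/V. This is a consistency check rather than a determination of $\lambda$, because 15R is close in hexagonality to both reference crystals.

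Table II lists predictions for four longer periods. The case of 10H is notable. Its symmetry permits $\chi_{222}$, but $m=0$, so this component first appears at order $\lambda^4$.

The pyroelectric field largely cancels from Eqs. (16) and (18). Their weights $w_i$ satisfy $\sum_iw_i(H-H_i)=0$, so the part of $\partial\chi/\partial F$ common to the reference crystals drops out. For the 15R relation, the remaining correction is $\frac1{25}\,\partial_F(\chi^{6H}-\chi^{4H})+O(u^2)$. In Eqs. (14) and (17), the coefficient of $m$ changes at order $u$.

### B. Frequency dependent results

Equations (13)–(18) were derived without using $\omega=0$. They hold for real $|\omega|<E_g/2$, and for the complete complex spectra at any fixed broadening $\eta>0$. The constants $C$ and $\lambda$ depend on the frequency and on $\eta$.

In particular, Eq. (12) shows that every stacking satisfies

$$|\chi-m^\nu\chi^{3C}|\le C'H , \tag{19}$$

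where $m^0=1$. The approach to 3C observed in Ref. 3 is thus general for the even components, and is at least linear in the hexagonality. For the $n$H polytypes with two bands of width $n/2$, the more precise statement is

$$\chi^{nH}(\omega)=\chi^{3C}(\omega)+\frac2n\left[W_0(\omega)+O(\lambda^{n/2})\right]. \tag{20}$$

There are no terms of order $n^{-2}$ or any higher inverse power. Such terms can arise from the pyroelectric field, through $F=2/n$.

The series also explains why a mixture of the 3C and 2H spectra fails. The spectrum that must be added to that of 3C is $W_0$, whereas

$$\chi^{2H}-\chi^{3C}=W_0+W_1(1)+W_2(1,1)+\cdots .$$

Every term after the first involves bands of width one, which are absent from 4H, 6H and 15R.

For the rhombohedral component, Eq. (14) predicts the line shape as well as the magnitude. For wide bands, the broadened 222 spectrum of $\langle LL'\rangle$ is the cubic spectrum scaled by $(L-L')/(L+L')$. The width required grows as the resolution improves. For coupling between adjacent bilayers and small $\eta$, our bound on the decay length is about $2t/\eta$ bilayers.

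### C. Analysis of SHG spectra

To see which couplings produce the stacking dependence, we solve the Weaire–Thorpe model [18] on an ideal polytype. Each atom carries four hybrids, located at the atomic site and coupled equally to one another. The two hybrids of each bond are also coupled. The on-site parameters differ for Si and C and are otherwise arbitrary, provided that there is a gap.

The stacking can be removed from the energy spectrum of simple hopping models by a $\mathbf k$-dependent change of basis [19,20]. We apply the same idea to the optical vertices.

The oblique bonds of bilayer $n$ couple two triples of hybrids through a multiple of $B(\sigma_n\mathbf k)$. Here $B(\mathbf k)=\operatorname{diag}(e^{i\mathbf k\cdot\mathbf d_j})$, and the $\mathbf d_j$ are the in-plane bond vectors. Put $\mathbf e=(1,1,1)^T$ and

$$f=\mathbf e^\dagger B\mathbf e=|f|e^{i\phi},\qquad B'=e^{2i\phi}B^* .$$

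The pairs $(\mathbf e,B\mathbf e)$ and $(\mathbf e,B'\mathbf e)$ have identical scalar products. There is therefore a unitary $Q$ with $Q\mathbf e=\mathbf e$ and $QB\mathbf e=B'\mathbf e$. The unitary $Q'=B'^\dagger QB$ also fixes $\mathbf e$, and

$$B(-\mathbf k)=e^{-2i\phi}\,QB(\mathbf k)Q'^\dagger . \tag{21}$$

Unitaries that fix $\mathbf e$ and the axial hybrid commute with the on-site Hamiltonians. The phase in Eq. (21) can be absorbed into all orbitals above the oblique bonds concerned. Doing this for each reversed bilayer maps $\mathcal H$ onto that of 3C.

This transformation acts within atoms and so commutes with $z$. Vertices with only $z$ indices therefore become those of 3C. A vertex with an in-plane index involves only oblique bonds. It becomes $\sum_n(X^{(n)}+\sigma_nY^{(n)})$, where $X^{(n)}$ and $Y^{(n)}$ are translates of fixed operators on one bilayer.

It follows from Eq. (4) that each component is a polynomial in the $\sigma_n$, of degree at most its number of in-plane indices. Using parity and the Fourier amplitudes $\hat\sigma_q=N^{-1}\sum_n\sigma_ne^{-iqn}$, we find

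$$\chi_{333}=\chi^{3C}_{333}, \tag{22}$$

$$\chi_{abc}=\chi^0_{abc}+\sum_q|\hat\sigma_q|^2\Lambda_{abc}(q)\qquad(311,\ 131), \tag{23}$$

$$\chi_{222}=\sum_{q,q'}\hat\sigma_q\hat\sigma_{q'}\hat\sigma_{-q-q'}\Lambda_{222}(q,q'). \tag{24}$$

The constants $\chi^0$ and the kernels $\Lambda$ do not depend on the stacking. In Eq. (23), $\Lambda$ collects the terms with two $Y$ vertices and may be taken even in $q$. In Eq. (24), the linear term has been absorbed using $\sigma_n^3=\sigma_n$. These identities hold at all frequencies and for arbitrarily small broadening.

Equation (22) contrasts sharply with the drop of $\chi_{333}$ from 20.2 to 3.6 pm/V between 3C and 2H [3]. Delocalization through the Weaire–Thorpe couplings cannot produce any of this drop, at any order. It requires further couplings, or changes in the potential or geometry.

One such coupling is easily identified. At a twin plane, a Si atom and a C atom face each other along $z$ at distance $5d/3$, where $d$ is the bond length. This pair is antiparallel to the axial bonds. Consider one orbital per atom, with energies $\pm\Delta$, hopping $t$ along the bonds, and hopping $t'$ across these pairs.

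To second order in the hopping, a pair with separation $\mathbf r$ contributes $\gamma(\omega)t(\mathbf r)^2r_ar_br_c$, since it couples to the field only through $\mathbf A\cdot\mathbf r$. The static level shift $-t(\mathbf r)^2/(2\Delta+\mathbf E\cdot\mathbf r)$ shows that $\gamma(0)\ne0$. The four bonds give $\sum z^3=8d^3/9$ and $\sum zx^2=-4d^3/9$. The extra pair gives $z^3=-125d^3/27$ and $zx^2=0$. To this order,

$$\frac{\chi_{333}}{\chi_{311}}=-2+\frac{125}{12}\Big(\frac{t'}{t}\Big)^2H . \tag{25}$$

Thus $W_0$ need not vanish, and the power of $H$ in Eq. (19) cannot be improved. The effect has the sign found for SiC and acts on the component that changes most. It does not reproduce the curvature in $H$, so it is not a quantitative theory of the SiC ratio.

### D. Near band-edge fine structure

We finally examine unbroadened spectra just above threshold, using the one-orbital model with $t'=0$ and arbitrary $t>0$. Its oblique hopping is $tf(\sigma_n\mathbf k)=be^{i\sigma_n\phi}$, where $b=t|f|$ ranges over $[0,3t]$. The phases can be removed as before, so Eqs. (22)–(24) apply.

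With wave number $p$ along the stack and Pauli matrices $\tau_i$, the transformed Hamiltonian is

$$\mathcal H=\Delta\tau_z+\tau_x\operatorname{Re}g+\tau_y\operatorname{Im}g,\qquad g=b+te^{ip}.$$

The energies are $\pm E$, with $E=(\Delta^2+|g|^2)^{1/2}$, and $E_g=2\Delta$. A field along $z$ multiplies $b$ by $e^{-iA_3d/3}$ and the axial hopping by $e^{iA_3d}$. With $\phi_1=\partial\phi/\partial k_1$, the stacking dependent vertices needed for $\Lambda_{131}$ are

$$Y_1=\phi_1b\,\tau_y,\qquad Y_{13}=\tfrac13\phi_1bd\,\tau_x .$$

The harmonic $\hat\sigma_q$ connects a valence state $v$ at $p$ to a conduction state $c$ at $p+q$. Primes will refer to $p+q$. For $\Delta<\omega<2\Delta$, only the $2\omega$ resonance of Eq. (4) is active. The absorptive part, defined as the jump across the real axis divided by $2i$, is, per spin,

$$\Lambda''_{131}(q,\omega)=\frac{\pi}{2\epsilon_0\Omega\omega^3}\Big\langle-i(Y_1)_{vc}M_{cv}\,\delta(E+E'-2\omega)\Big\rangle_{\mathbf k,p}. \tag{26}$$

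Here $M=\frac12(Y_{13}+Y_1GV_3+V_3'G'Y_1)$, the resolvents are taken at energy $\omega-E$, and an average over $\pm q$ is understood.

The triangle inequality for the vectors $(\Delta,g)$ and $(\Delta,-g')$ gives

$$E+E'\ge E_q\equiv2\sqrt{\Delta^2+t^2\sin^2(q/2)} . \tag{27}$$

For $|q|<\pi$, equality holds precisely at $b=t\cos(q/2)$ and $g=-g'=it\sin(q/2)$.

At this threshold, $\mathcal H'=-\tau_y\mathcal H\tau_y$ and $V_3'=\tau_yV_3\tau_y$, and we may take $|c\rangle=\tau_y|v\rangle$. The intermediate energy is zero, so $G=-\mathcal H/E^2$. Therefore $(Y_1)_{vc}=\phi_1b$, and

$$2M_{cv}=\phi_1b\,\Big\langle v\Big|\frac d3\tau_y\tau_x-\frac{[\mathcal H,V_3]}{E^2}\Big|v\Big\rangle=\frac{i\phi_1bd\Delta}{3E}.$$

The weight in Eq. (26) at threshold is then

$$-i(Y_1)_{vc}M_{cv}=\phi_1^2\,\frac{d\,\Delta\,t^2\cos^2(q/2)}{3E_q}. \tag{28}$$

The factor $\phi_1^2$ is also present away from threshold. It is positive almost everywhere, because $\phi_1$ is analytic where $f\ne0$ and does not vanish identically. The remaining factor is continuous, so its real part stays positive near threshold.

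Each harmonic of the stacking with $|q|<\pi$ and $E_q<4\Delta$ thus contributes its own edge to $\chi_{131}$. The edge lies at $2\omega=E_q$, and its strength is proportional to $|\hat\sigma_q|^2$. By Eq. (22), no additional edges occur in $\chi_{333}$.

These edges limit the validity of Eq. (11). Write $\Lambda_{131}(q)=\sum_{r\ge0}J_r\cos qr$, so that $J_r$ is the coefficient of $\sigma_n\sigma_{n+r}$. Equation (8) gives

$$W_1(L)=4\sum_{r>L}(r-L)J_r ,$$

and hence $4J_r$ is the second difference of $W_1$.

Suppose that Eq. (11) held uniformly as $\operatorname{Im}\omega\to\pm0$, on a small frequency interval just above $\Delta$. The $J_r$ would then decay exponentially. The average of $\Lambda''_{131}$ over that interval, with a smooth nonnegative weight, would be analytic in $q$. But this average vanishes in a neighborhood of $q=\pi$ by Eq. (27), and is nonzero at $q=0$ by Eq. (28). This is a contradiction. The bound $|\omega|<E_g/2$ for exponential convergence without broadening is therefore optimal under assumptions (A) and (B).

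## IV. Conclusions

The SHG tensor, previously calculated for five SiC polytypes, has been expressed for every stacking as an exponentially convergent series over twin plane clusters. The series applies below the two-photon threshold and to all broadened spectra. A solvable model shows that exponential convergence can fail immediately above the threshold when the broadening is removed.

The even components approach those of 3C at least linearly in the hexagonality. The rhombohedral component is governed instead by the net orientation $m$, which accounts for its small size in 15R. For polytypes with band widths 2 and 3, the full tensor follows from 4H, 6H and 15R, with errors of order $\lambda^6$ in the even components and $\lambda^4$ in the odd one.

Assumptions (A) and (B) have not been derived from the self-consistent equations for SiC, and we have not evaluated $C$ or $\lambda$ for this material. The numerical predictions therefore carry no certified error bars, and they inherit the absolute scale of their input. The relations themselves are independent of that scale. A calculation or measurement for 27R or 33R would test them directly: $|\chi_{222}|$ should be close to 5/9 and 5/11 of its 15R value, respectively.

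## References

1. B. F. Levine, Phys. Rev. B **7**, 2600 (1973).
2. J. Chen, Z. H. Levine, and J. W. Wilkins, Phys. Rev. B **50**, 11514 (1994).
3. S. N. Rashkeev, W. R. L. Lambrecht, and B. Segall, Phys. Rev. B **57**, 9705 (1998); arXiv:cond-mat/9709319.
4. B. Adolph and F. Bechstedt, Phys. Rev. B **62**, 1706 (2000).
5. I. J. Wu and G. Y. Guo, Phys. Rev. B **78**, 035447 (2008); arXiv:0802.1314.
6. H. Hübener, E. Luppi, and V. Véniard, Phys. Rev. B **83**, 115205 (2011).
7. H. Sato, M. Abe, I. Shoji, J. Suda, and T. Kondo, J. Opt. Soc. Am. B **26**, 1892 (2009).
8. C. Jordan *et al.*, Appl. Phys. A **65**, 251 (1997).
9. C. Cheng, R. J. Needs, and V. Heine, J. Phys. C **21**, 1049 (1988).
10. M. E. Fisher and A. M. Szpilka, Phys. Rev. B **36**, 644 (1987).
11. X. Wu, M. Stengel, K. M. Rabe, and D. Vanderbilt, Phys. Rev. Lett. **101**, 087601 (2008); arXiv:0805.3393.
12. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
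13. C. Ortner, J. Thomas, and H. Chen, arXiv:1906.11740.
14. D. J. Passos *et al.*, Phys. Rev. B **97**, 235446 (2018); D. E. Parker, T. Morimoto, J. Orenstein, and J. E. Moore, Phys. Rev. B **99**, 045121 (2019).
15. C. Aversa and J. E. Sipe, Phys. Rev. B **52**, 14636 (1995).
16. R. W. Boyd and J. E. Sipe, J. Opt. Soc. Am. B **11**, 297 (1994).
17. A. Qteish, V. Heine, and R. J. Needs, Phys. Rev. B **45**, 6534 (1992).
18. D. Weaire and M. F. Thorpe, Phys. Rev. B **4**, 2508 (1971).
19. M. F. Thorpe, J. Math. Phys. **13**, 294 (1972).
20. C. M. Wilson, R. Ganesh, and K. V. Samokhin, arXiv:2602.18574; see also arXiv:2405.15865.

**TABLE I.** Static coefficients of 15R in pm/V. The direct results of Ref. 3 are compared with Eq. (16) and with linear interpolation between 3C and 2H, both evaluated from the data of the same reference.

| | Ref. 3 | Eq. (16) | 3C–2H interpolation |
|---|---|---|---|
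| $\chi_{333}$, LDA | 16.4 | 16.48 | 13.56 |
| $\chi_{311}$, LDA | −9.3 | −9.38 | −8.50 |
| $\chi_{333}$, scissors | 10.4 | 10.52 | 8.80 |
| $\chi_{311}$, scissors | −6.1 | −6.06 | −5.46 |

**TABLE II.** Predicted static coefficients in pm/V, using the LDA data of Ref. 3. The even components follow from Eq. (18). The last column is the magnitude of $\chi_{222}/\chi^{15R}_{222}$ from Eq. (17).

| Polytype | Zhdanov symbol | $H$ | $\chi_{333}$ | $\chi_{311}$ | 222 relative to 15R |
|---|---|---|---|---|---|
| 27R | $\langle3222\rangle$ | 4/9 | 15.6 | −9.1 | 5/9 |
| 10H | $\langle3322\rangle$ | 2/5 | 16.4 | −9.3 | 0 |
| 33R | $\langle3332\rangle$ | 4/11 | 17.2 | −9.5 | 5/11 |
| 51R | $\langle333332\rangle$ | 6/17 | 17.4 | −9.6 | 5/17 |
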